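\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\paragraphname}[2][0.75em]{\vspace{#1}\noindent\textbf{#2.}}

\title{A Short Proof of Bourgain's Theorem\\ for a Union of Euclidean Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

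\begin{document}

\maketitle

\begin{abstract}
Chakarov, Mahabadi, Makarychev and Vakilian (2026) proved that a union of $k$ Euclidean sets embeds into $\ell_2$ with distortion $O(\log k)$, provided that each set together with any two further points is still Euclidean.
We give a short, deterministic and self-contained proof, with distortion $27\log_2(2k)$.
The embedding is a single formula, and it needs no random sampling, no Voronoi cells and no extension theorem.
A second short argument, based on the classical Kirszbraun theorem, shows that every union of $k$ Euclidean sets embeds with distortion $O(\log^2 k)$.
This improves their bound of $O(k^{1.128}\log k)$.
\end{abstract}

\section{Introduction}

We study metric spaces $X = U_1\cup\dots\cup U_k$ in which every $U_i$ is isometric to a subset of $\ell_2$, and ask how well the whole space embeds into $\ell_2$.
If the sets are single points, distortion $O(\log k)$ is achievable by Bourgain's Theorem~\cite{Bou85}, and this is optimal~\cite{LLR95,AR98}.
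For two sets of any size, Makarychev and Makarychev~\cite{MM16} obtained constant distortion.
Recently, Chakarov, Mahabadi, Makarychev and Vakilian~\cite{CMMV26} proved the optimal bound $O(\log k)$ for sets of any size under a local condition, and the bound $O(k^{1.128}\log k)$ without it.

In this work, we give simpler proofs of both of their results.
For the second one, the simpler proof also lowers the distortion from polynomial to polylogarithmic in $k$.

\subsection{Model and Main Results}

\paragraphname[0em]{Distortion}
The \emph{distortion} of an injective map $f$ from a metric space $(X,d)$ to a Hilbert space is $\Lip(f)\Lip(f^{-1})$.
We write $c_2(X)$ for its infimum over maps $f:X\to\ell_2$.

\paragraphname{Euclidean classes}
We use the terminology of~\cite{CMMV26}.
A set $V\subseteq X$ is \emph{Euclidean} if it is isometric to a subset of $\ell_2$.
It is \emph{$h$-strongly Euclidean} if $V\cup S$ is Euclidean whenever $S\subseteq X$ has at most $h$ points.

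\medskip
Our first goal is the following explicit form of \cite[Theorem~1.1]{CMMV26}.

\begin{theorem}\label{thm:main}
If a metric space $X$ is covered by $k$ sets that are $2$-strongly Euclidean, then $c_2(X)\le 27\log_2(2k)$.
\end{theorem}

Every three-point metric space is Euclidean, so Bourgain's Theorem is a special case. Our proof does not assume it.
Without the local condition, we lose only one more logarithm.

\begin{theorem}\label{thm:euclidean}
If a metric space $X$ is covered by $k\ge2$ Euclidean sets, then $c_2(X)=O(\log^2k)$.
If $k=2$, then $c_2(X)<3.996$.
\end{theorem}

This implies \cite[Theorems~1.2 and~1.3]{CMMV26}, where the bounds are $O(k^{1.128}\log k)$ for Euclidean sets, $O(k^{0.895}\log k)$ for $1$-strongly Euclidean sets, and $3.997$ for two sets.
We do not know whether $O(\log k)$ holds for all unions of Euclidean sets.

\subsection{Technical Overview}

\paragraphname[0em]{Union of 2-strongly Euclidean sets}
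As in~\cite{CMMV26}, we start from $1$-Lipschitz maps $\varphi_i:X\to\ell_2$ such that $\varphi_i$ is accurate near $U_i$, and we fade each map to zero away from its set.
The proof in~\cite{CMMV26} keeps the faded maps from overlapping by confining them to Voronoi cells.
It then samples random subcollections of the sets to make the cells large.
The fading itself comes from the two-sided Kirszbraun theorem~\cite{BMMM21}.

Section~\ref{sec:strong} replaces these three ingredients by two observations.
\begin{enumerate}
\item \emph{Overlaps are harmless if we can count them.}
At level $j$, we truncate $\varphi_i(x)$ at height $(r_j(x)-d(x,U_i))_+$, where $r_j(x)$ is the distance from $x$ to its $2^j$-th nearest set.
Fewer than $2^j$ of these heights are nonzero, which gives the upper bound.
At least $2^{j-1}$ of them are as large as $r_j(x)-r_{j-1}(x)$, which gives the lower bound.
\item \emph{Truncation at a variable height has a closed form.}
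It is given by a rational kernel, and both estimates we need follow from one identity (Lemma~\ref{lem:psi}).
\end{enumerate}

\paragraphname[0em]{Union of Euclidean sets}
Here the difficulty is to extend an isometric embedding of $U_1$ to a Lipschitz map on $X$.
In~\cite{CMMV26} this is done through metric sparsifiers, heat kernel estimates and minimax duality.
Section~\ref{sec:euclidean} constructs the extension directly.
One application of Kirszbraun's theorem approximates the nearest-point map between two of the sets by a $(1+\varepsilon)$-Lipschitz map.
We carry each point to $U_1$ along a random chain of such maps and take the expectation.
The chain typically has $O(\log k)$ links, so for $\varepsilon\approx1/\log k$ it stretches distances by only a constant factor.

\subsection{Related Work}

\paragraphname[0em]{Unions of Euclidean sets}
Mendel and Naor~\cite{MN13} asked whether a union of $k$ sets, each of Euclidean distortion $D$, has distortion $O_D(\log k)$.
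We treat only $D=1$. See~\cite{CMMV26} for polynomial bounds when $D>1$.
Besides the plan described above, we take from~\cite{CMMV26} the map in Claim~\ref{clm:terminal}, and we adapt their Lemma~3.1 in Lemma~\ref{lem:local}.
The embedding of two sets in Appendix~\ref{app:two} has the form used in~\cite{MM16}.
All of these are proved below.

\paragraphname{Bourgain's Theorem and gluing}
The radii $r_j(x)$ and the telescoping of their gaps come from the usual analysis of Bourgain's embedding~\cite{Bou85,LLR95}, which~\cite{CMMV26} also follows.
We put these radii into the embedding itself, in the spirit of the measured descent of Krauthgamer, Lee, Mendel and Naor~\cite{KLMN05}.
Truncating $\ell_2$ at a fixed height with the Gaussian kernel is a standard use of Schoenberg's work~\cite{Sch38}; see~\cite{MN04}.
Up to constants, Lemma~\ref{lem:psi} follows from~\cite{BMMM21}, and our contribution is the direct proof.
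Its kernel is a rescaling of the classical positive definite kernel $1/\cosh d$ on hyperbolic space~\cite{FH74}.

\paragraphname{Random partitions}
The random order and radii in Section~\ref{sec:euclidean}, and the way we charge a separation to one index, are those of Calinescu, Karloff and Rabani~\cite{CKR01} and Fakcharoenphol, Rao and Talwar~\cite{FRT04}, with sets in place of centers.
Lipschitz extension by averaging over random partitions is due to Lee and Naor~\cite{LN05}.
What we add is the composition of almost nonexpanding maps along the hierarchy.

\section{Union of 2-strongly Euclidean Sets}\label{sec:strong}

This section contains the proof of Theorem~\ref{thm:main}.

\subsection{Preliminaries}

\paragraphname[0em]{Notation}
By a standard compactness argument, recalled in Appendix~\ref{app:finite}, we assume throughout that $X$ is finite, $|X|\ge2$, and every $U_i$ is nonempty.
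We write $d_i(x)=d(x,U_i)$ and $t_+=\max(t,0)$.
All direct sums are orthogonal.

\paragraphname{Truncation at a variable height}
The map $u\mapsto\psi(u,a)$ below roughly preserves distances up to $a$ and caps the larger ones.

\begin{lemma}\label{lem:psi}
There is a map $\psi$ from $\ell_2\times[0,\infty)$ to a Hilbert space such that $\psi(u,0)=0$ and
\[
\tfrac12\min\bigl(a,\norm{u-v}\bigr)^2\le\norm{\psi(u,a)-\psi(v,b)}^2\le\norm{u-v}^2+2(a-b)^2
\]
for all $u,v\in\ell_2$ and $a,b\ge0$.
\end{lemma}

\begin{proof}
Write $\rho=\norm{u-v}$.
For $s>0$, the Gaussian kernel $e^{-s\rho^2}=e^{-s\norm u^2}e^{-s\norm v^2}e^{2s\langle u,v\rangle}$ is positive semidefinite, as the power series of the last factor shows.
Hence so is the kernel
\[
2\int_0^\infty \bigl(a^2e^{-sa^2}\bigr)\bigl(b^2e^{-sb^2}\bigr)e^{-s\rho^2}\dd s=\frac{2a^2b^2}{a^2+b^2+\rho^2},
\]
where the right side is read as $0$ if $ab=0$.
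It therefore equals $\langle\psi(u,a),\psi(v,b)\rangle$ for some map $\psi$ into a Hilbert space.
In particular, $\norm{\psi(u,a)}=a$.
This gives $\psi(u,0)=0$ and settles the case $a=b=0$.
If $\sigma=a^2+b^2>0$, then
\[
\norm{\psi(u,a)-\psi(v,b)}^2=\sigma-\frac{4a^2b^2}{\sigma+\rho^2}
=\frac{\sigma\rho^2}{\sigma+\rho^2}+\frac{(a+b)^2}{\sigma+\rho^2}\,(a-b)^2 .
\]
On the right, the first term lies between $\frac12\min(\sigma,\rho^2)$ and $\rho^2$, and the second lies between $0$ and $2(a-b)^2$.
\end{proof}

\subsection{Local embeddings for 2-strongly Euclidean subsets}

We use the following variant of the terminal embeddings of~\cite{EFN17,CMMV26}.

\begin{definition}
Let $K,L\ge1$.
A \emph{$(K,L)$-local embedding} for a nonempty set $V\subseteq X$ is a $1$-Lipschitz map $\varphi:X\to\ell_2$ such that
\[
\norm{\varphi(x)-\varphi(y)}\ge d(x,y)/L\qquad\text{whenever}\qquad d(x,V)\le d(x,y)/K.
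\]
\end{definition}

\begin{claim}[{cf.\ \cite[Claim~2.5]{CMMV26}}]\label{clm:terminal}
Every nonempty $2$-strongly Euclidean set $V$ has a $(3,3)$-local embedding.
\end{claim}

\begin{proof}
Identify $V$ with a subset of $\ell_2$ containing $0$, and let $P$ be the orthogonal projection onto its span.
Isometries between finite subsets of $\ell_2$ extend to all of $\ell_2$.
Thus, for any $x,y\in X$, there is an isometric embedding $z\mapsto\hat z$ of $V\cup\{x,y\}$ that fixes $V$.
Set
\[
\varphi(x)=P\hat x\oplus\norm{\hat x-P\hat x}.
\]
This depends only on $x$: the distances from $x$ to the points of $V$ determine $\norm{\hat x}$ and $\langle\hat x,v\rangle$ for all $v\in V$, and hence both components.
Computing $\varphi(x)$ and $\varphi(y)$ in the same embedding, we get
\[
\norm{\varphi(x)-\varphi(y)}^2\le\norm{P\hat x-P\hat y}^2+\norm{(\hat x-P\hat x)-(\hat y-P\hat y)}^2=d(x,y)^2,
\]
with equality if $x\in V$.
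Finally, if some $v\in V$ has $d(x,v)\le d(x,y)/3$, then
$\norm{\varphi(x)-\varphi(y)}\ge d(v,y)-d(v,x)\ge d(x,y)/3$.
\end{proof}

\subsection{Combining local embeddings}

\begin{theorem}\label{thm:gluing}
Let $X=U_1\cup\dots\cup U_k$ and $q=\lfloor\log_2k\rfloor+1$.
If each $U_i$ has a $(K,L)$-local embedding $\varphi_i$, then $c_2(X)\le9\max(Kq,\,L\sqrt q)$.
\end{theorem}

\begin{proof}
For $0\le j<q$, let $r_j(x)$ be the $2^j$-th smallest of the numbers $d_1(x),\dots,d_k(x)$, counted with multiplicity, and let $r_q(x)=\diam X$.
Then $0=r_0\le r_1\le\dots\le r_q$.
Each $r_j$ is $1$-Lipschitz, since $r_j=\min_{|I|=2^j}\max_{i\in I}d_i$ for $j<q$.
The embedding is
\begin{equation}\label{eq:embedding}
\Phi(x)=\bigoplus_{j=1}^q\ \bigoplus_{i=1}^k\ 2^{-j/2}\,\psi\Bigl(\varphi_i(x),\ \bigl(r_j(x)-d_i(x)\bigr)_+\Bigr).
\end{equation}
We call the second argument of $\psi$ the \emph{height} of $i$ at \emph{level} $j$.
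Fix $x,y\in X$ and let $\Delta=d(x,y)$.

\emph{Upper bound.}
At any point, fewer than $2^j$ indices have nonzero height at level $j$.
So at most $2^{j+1}$ summands of this level differ between $x$ and $y$.
The heights are $2$-Lipschitz, and Lemma~\ref{lem:psi} gives
\[
\norm{\Phi(x)-\Phi(y)}^2\le\sum_{j=1}^q2^{j+1}\cdot2^{-j}\,(\Delta^2+8\Delta^2)=18q\Delta^2.
\]

\emph{Lower bound.}
Let $g_j=\min(r_j(x),\Delta/K)$.
The gaps $\delta_j=g_j-g_{j-1}$, for $1\le j\le q$, are nonnegative and sum to $\Delta/K$.
If $\delta_j>0$, then $r_{j-1}(x)=g_{j-1}$, so at least $2^{j-1}$ indices $i$ satisfy $d_i(x)\le g_{j-1}\le\Delta/K$.
For each of them, $\norm{\varphi_i(x)-\varphi_i(y)}\ge\Delta/L$, and the level-$j$ height at $x$ is at least $\delta_j$.
By Lemma~\ref{lem:psi},
\[
\norm{\Phi(x)-\Phi(y)}^2\ge\frac14\sum_{j=1}^q\min\Bigl(\delta_j,\frac\Delta L\Bigr)^2\ge\frac14\min\Bigl(\frac{\Delta^2}{K^2q},\frac{\Delta^2}{L^2}\Bigr).
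\]
The last step is clear if some $\delta_j\ge\Delta/L$, and is the Cauchy--Schwarz inequality otherwise.
Comparing the two bounds and using $\sqrt{72}<9$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claim~\ref{clm:terminal} lets us take $K=L=3$ in Theorem~\ref{thm:gluing}, so $c_2(X)\le27q\le27\log_2(2k)$.
\end{proof}

\section{Union of Euclidean Sets}\label{sec:euclidean}

We now assume only that the $k\ge2$ sets are Euclidean, and prove Theorem~\ref{thm:euclidean}.
The embedding is again~\eqref{eq:embedding}, so we only need new local embeddings.
Fix isometric embeddings $f_i:U_i\to\ell_2$.
For every $x\in X$, fix a point $\pi_i(x)\in U_i$ nearest to $x$, and let $p_i(x)=f_i(\pi_i(x))$.
By the triangle inequality,
\begin{equation}\label{eq:nearest}
\bigl|\,\norm{p_i(x)-p_i(y)}-d(x,y)\,\bigr|\le d_i(x)+d_i(y).
\end{equation}
The map $p_i$ may have a huge Lipschitz constant, and our task is to approximate it by a map with a small one.
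We use Kirszbraun's theorem~\cite{Kir34}: a $1$-Lipschitz map from a subset of one Hilbert space into another has a $1$-Lipschitz extension to the whole of the first space.

\subsection{Passing from one set to another}

\begin{lemma}\label{lem:transition}
Let $\lambda,\kappa>1$ satisfy $1/\lambda^2+2/\kappa^2=1$.
For all $i,j$, there is a $\lambda$-Lipschitz map $T_{ij}:\ell_2\to\ell_2$ such that
\[
\norm{T_{ij}(f_j(v))-f_i(u)}\le\kappa\,d(u,v)\qquad(u\in U_i,\ v\in U_j).
\]
For $i=j$, we may take the identity.
\end{lemma}

\begin{proof}
The last assertion is clear.
For the first, give each pair $(u,v)\in U_i\times U_j$ its own unit coordinate vector $\mathbf e_{uv}$, and let
\[
z_{uv}=\lambda f_j(v)\oplus\kappa\,d(u,v)\,\mathbf e_{uv}\in\ell_2\oplus\R^{U_i\times U_j}.
\]
For distinct pairs, the triangle and Cauchy--Schwarz inequalities give
\begin{align*}
d(u,u')^2&\le\bigl(d(u,v)+d(v,v')+d(u',v')\bigr)^2\\
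&\le\kappa^2d(u,v)^2+\lambda^2d(v,v')^2+\kappa^2d(u',v')^2=\norm{z_{uv}-z_{u'v'}}^2.
\end{align*}
So $z_{uv}\mapsto f_i(u)$ is well defined and $1$-Lipschitz.
Let $\Gamma$ be a Kirszbraun extension of it, and set $T_{ij}(w)=\Gamma(\lambda w\oplus0)$.
The required bound holds because $\lambda f_j(v)\oplus0$ is at distance $\kappa\,d(u,v)$ from $z_{uv}$.
\end{proof}

The condition on $\lambda$ and $\kappa$ reads $(\lambda^2-1)(\kappa^2-2)=2$.
The energy method of \cite[Section~4]{CMMV26} gives the same trade-off with the better constant $\pi/2$ on the right, which we do not need.

\subsection{Extension along a random chain}

\begin{lemma}\label{lem:extension}
Each $f_i$ extends to a map $F_i:X\to\ell_2$ such that
\[
\Lip(F_i)=O(\log^{3/2}k)\qquad\text{and}\qquad\norm{F_i(x)-p_i(x)}\le O(\sqrt{\log k})\,d_i(x)\quad(x\in X).
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to extend $f_1$.
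Apply Lemma~\ref{lem:transition} with $\lambda=1+\varepsilon$, where $\varepsilon=1/(2+\ln k)$, and with every $T_{ii}$ equal to the identity.
Then $\lambda\le3/2$ and $\kappa\le\lambda/\sqrt\varepsilon=O(\sqrt{\log k})$.

\emph{The chain.}
Order the indices by putting $1$ first and $2,\dots,k$ after it in uniformly random order.
Independently, choose $\theta\in[0,1)$ uniformly, and let $R_n=e^{\theta-n}\diam X$ for $n\ge0$.
For $x\in X$, let $i_n=i_n(x)$ be the first index $i$ in the order with $d_i(x)\le R_n$.
Then $i_0=1$.
The sequence $(i_n)$ never moves backward in the order, and it eventually stays at an index $i$ with $x\in U_i$.
Define
\[
P_n^x=T_{i_0i_1}\circ T_{i_1i_2}\circ\dots\circ T_{i_{n-1}i_n},\qquad G_n(x)=P_n^x\bigl(p_{i_n}(x)\bigr),
\]
where $P_0^x$ is the identity.
The sequence $G_n(x)$ is eventually constant, and we call its final value $G(x)$.
This random vector takes finitely many values.
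We set $F_1(x)=\E\,G(x)$.

The points $\pi_{i_n}(x)$ and $\pi_{i_{n+1}}(x)$ are at distance at most $2R_n$.
By Lemma~\ref{lem:transition}, the map $T_{i_ni_{n+1}}$ sends $p_{i_{n+1}}(x)$ to within $2\kappa R_n$ of $p_{i_n}(x)$.
Hence $\norm{G_{n+1}(x)-G_n(x)}\le2\kappa R_n\Lip(P_n^x)$.
Increasing $n$ by one multiplies this bound by at most $\lambda/e<3/5$, so
\begin{equation}\label{eq:tail}
\norm{G(x)-G_n(x)}\le5\kappa R_n\Lip(P_n^x).
\end{equation}

\emph{Distance to $p_1$.}
If $x\in U_1$, then $i_n=1$ for all $n$, and $G(x)=f_1(x)$.
Otherwise, take the last $n$ with $R_n\ge d_1(x)$.
Then $P_n^x$ is the identity, $G_n(x)=p_1(x)$, and $R_n<e\,d_1(x)$.
By~\eqref{eq:tail}, $\norm{G(x)-p_1(x)}\le5e\kappa\,d_1(x)$.
Both conclusions pass to the expectation $F_1$.

\emph{Comparing two chains.}
Fix $x,y\in X$, and let $\Delta=d(x,y)$ and $m_i=\min(d_i(x),d_i(y))$.
Renumber $U_2,\dots,U_k$ so that $m_2\le\dots\le m_k$.
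Call $i$ a \emph{leader} if $i=1$ or if $i$ precedes all of $2,\dots,i-1$ in the random order, and let $N$ be the number of leaders.
For every $n$, the earlier of $i_n(x)$ and $i_n(y)$ is the first index $i$ with $m_i\le R_n$, and is therefore a leader.
Consequently, if the two sequences agree up to step $n$, then $P_n^x=P_n^y$ has at most $N-1$ factors other than the identity, and is $\lambda^{N-1}$-Lipschitz.

If the sequences agree forever, this gives $\norm{G(x)-G(y)}\le\lambda^{N-1}\Delta$.
Otherwise, suppose they first differ at step $n+1$.
By \eqref{eq:nearest}, and by \eqref{eq:tail} for both points,
\[
\norm{G(x)-G(y)}\le\lambda^{N-1}(\Delta+2R_n+10\kappa R_n)\le\lambda^{N-1}(\Delta+12e\kappa R_{n+1}).
\]
Let $i$ be the earlier of $i_{n+1}(x)$ and $i_{n+1}(y)$.
It is a leader, and exactly one of $d_i(x)$ and $d_i(y)$ is at most $R_{n+1}$.
Thus $R_{n+1}$ lies in the interval $I_i=[m_i,m_i+\Delta)$.
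In both cases,
\begin{equation}\label{eq:pair}
\norm{G(x)-G(y)}\le\lambda^{N-1}\Bigl(\Delta+12e\kappa\sum_{\text{leaders }i}\ \sum_{t\ge0}R_t\,\one_{I_i}(R_t)\Bigr).
\end{equation}

\emph{Averaging.}
The leaders do not depend on $\theta$.
Since $\mathrm dR_t=R_t\dd\theta$ and the ranges of the $R_t$ are disjoint,
\[
\int_0^1\sum_{t\ge0}R_t\,\one_{I_i}(R_t)\dd\theta\le\int_0^\infty\one_{I_i}(R)\dd R=\Delta.
\]
Averaging~\eqref{eq:pair} therefore gives $\norm{F_1(x)-F_1(y)}\le34\kappa\Delta\,\E[N\lambda^{N-1}]$.
Now generate the order by inserting $2,3,\dots,k$ one at a time at uniformly random positions after $1$.
This shows that the indices $i\ge2$ are leaders independently, with probabilities $1/(i-1)$.
Since $\varepsilon N\lambda^{N-1}\le(\lambda+\varepsilon)^N$,
\[
\varepsilon\,\E[N\lambda^{N-1}]\le\E\bigl[(1+2\varepsilon)^N\bigr]=(1+2\varepsilon)\prod_{r=1}^{k-1}\Bigl(1+\frac{2\varepsilon}r\Bigr)\le e^{2\varepsilon(2+\ln k)}=e^2.
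\]
We conclude that $\Lip(F_1)\le34e^2\kappa/\varepsilon=O(\log^{3/2}k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euclidean}}

\begin{lemma}\label{lem:local}
Let $\Lambda\ge1$ and $B\ge0$.
Suppose that $F:X\to\ell_2$ is $\Lambda$-Lipschitz and that $\norm{F(x)-p_i(x)}\le B\,d_i(x)$ for all $x$.
Then $U_i$ has a $(K,L)$-local embedding with $K=6(B+1)$ and $L=\sqrt2\max(K,2\Lambda)$.
\end{lemma}

\begin{proof}
The map $\varphi=\bigl((F/\Lambda)\oplus d_i\bigr)/\sqrt2$ is $1$-Lipschitz.
Let $\Delta=d(x,y)$, and suppose that $d_i(x)\le\Delta/K$.
If $d_i(y)\ge2\Delta/K$, then $|d_i(x)-d_i(y)|\ge\Delta/K$.
Otherwise, \eqref{eq:nearest} gives
$\norm{F(x)-F(y)}\ge\Delta-(B+1)(d_i(x)+d_i(y))\ge\Delta/2$.
In either case, $\norm{\varphi(x)-\varphi(y)}\ge\Delta/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclidean}]
By Lemmas~\ref{lem:extension} and~\ref{lem:local}, each $U_i$ has a $(K,L)$-local embedding with $K=O(\sqrt{\log k})$ and $L=O(\log^{3/2}k)$.
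Theorem~\ref{thm:gluing} gives $c_2(X)=O(\log^2k)$.
The constant for $k=2$ is computed in Appendix~\ref{app:two}.
\end{proof}

\begin{remark}
Any $\Lambda$-Lipschitz extension of $f_i$ satisfies the hypothesis of Lemma~\ref{lem:local} with $B=\Lambda$.
So if every $f_i$ has such an extension, then $c_2(X)=O(\Lambda\log k)$.
This recovers the upper bound in \cite[Theorem~1.4]{CMMV26}.
\end{remark}

\begin{thebibliography}{BMMM21}

\bibitem[AR98]{AR98}
Y.~Aumann and Y.~Rabani.
An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm.
\emph{SIAM J. Comput.}, 27(1):291--301, 1998.

\bibitem[BMMM21]{BMMM21}
A.~Backurs, S.~Mahabadi, K.~Makarychev, and Y.~Makarychev.
Two-sided Kirszbraun theorem.
In \emph{SoCG}, LIPIcs 189, pages 13:1--13:14, 2021.

\bibitem[Bou85]{Bou85}
J.~Bourgain.
On Lipschitz embedding of finite metric spaces in Hilbert space.
\emph{Israel J. Math.}, 52:46--52, 1985.

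\bibitem[CKR01]{CKR01}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
In \emph{SODA}, pages 8--16, 2001.

\bibitem[CMMV26]{CMMV26}
D.~Chakarov, S.~Mahabadi, Y.~Makarychev, and A.~Vakilian.
Bourgain's theorem for a union of Euclidean metric spaces.
arXiv:2611.08546, 2026.

\bibitem[EFN17]{EFN17}
M.~Elkin, A.~Filtser, and O.~Neiman.
Terminal embeddings.
\emph{Theoret. Comput. Sci.}, 697:1--36, 2017.

\bibitem[FH74]{FH74}
J.~Faraut and K.~Harzallah.
Distances hilbertiennes invariantes sur un espace homog\`ene.
\emph{Ann. Inst. Fourier}, 24(3):171--217, 1974.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. System Sci.}, 69(3):485--497, 2004.

\bibitem[Kir34]{Kir34}
M.~Kirszbraun.
\"Uber die zusammenziehende und Lipschitzsche Transformationen.
\emph{Fund. Math.}, 22:77--108, 1934.

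\bibitem[KLMN05]{KLMN05}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor.
Measured descent: a new embedding method for finite metrics.
\emph{Geom. Funct. Anal.}, 15(4):839--858, 2005.

\bibitem[LLR95]{LLR95}
N.~Linial, E.~London, and Y.~Rabinovich.
The geometry of graphs and some of its algorithmic applications.
\emph{Combinatorica}, 15(2):215--245, 1995.

\bibitem[LN05]{LN05}
J.~R. Lee and A.~Naor.
Extending Lipschitz functions via random metric partitions.
\emph{Invent. Math.}, 160(1):59--95, 2005.

\bibitem[MM16]{MM16}
K.~Makarychev and Y.~Makarychev.
A union of Euclidean metric spaces is Euclidean.
\emph{Discrete Analysis}, 2016:14, 2016.

\bibitem[MN04]{MN04}
M.~Mendel and A.~Naor.
Euclidean quotients of finite metric spaces.
\emph{Adv. Math.}, 189(2):451--494, 2004.

\bibitem[MN13]{MN13}
M.~Mendel and A.~Naor.
Ultrametric skeletons.
\emph{Proc. Natl. Acad. Sci. USA}, 110(48):19256--19262, 2013.

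\bibitem[Sch38]{Sch38}
I.~J. Schoenberg.
Metric spaces and positive definite functions.
\emph{Trans. Amer. Math. Soc.}, 44(3):522--536, 1938.

\end{thebibliography}

\appendix

\section{The constant for two sets}\label{app:two}

Let $k=2$.
After replacing $U_2$ by $U_2\setminus U_1$, we may assume that the sets are disjoint. If this leaves $U_2$ empty, then $X$ is Euclidean.
Apply Lemma~\ref{lem:transition} with $\lambda^2=28/3$ and $\kappa^2=56/25$.
For $u\in U_1$ and $v\in U_2$, define
\[
\Psi(u)=f_1(u)\oplus T_{21}(f_1(u))\oplus\sqrt2\,d_2(u),\qquad
\Psi(v)=T_{12}(f_2(v))\oplus f_2(v)\oplus\bigl(-\sqrt2\,d_1(v)\bigr).
\]
Within either set, $\Psi$ multiplies squared distances by at least $1$ and at most $\lambda^2+3<12.48$.
Across the sets, it multiplies them by at most $2\kappa^2+8=12.48$.

For the lower bound across the sets, put $\Delta=d(u,v)$, $C=\kappa+1<2.497$ and $r=(d_1(v)+d_2(u))/2$.
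The first components of $\Psi(u)$ and $\Psi(v)$ are at distance at least
\[
d(u,\pi_1(v))-\kappa\,d_1(v)\ge\Delta-C\,d_1(v).
\]
Likewise, the second components are at distance at least $\Delta-C\,d_2(u)$.
By the convexity of $t\mapsto t_+^2$,
\[
\norm{\Psi(u)-\Psi(v)}^2\ge2\bigl((\Delta-Cr)_+^2+(2r)^2\bigr)\ge\frac{8\Delta^2}{4+C^2}.
\]
The last step applies Cauchy--Schwarz to $\Delta\le(\Delta-Cr)_++\frac C2\cdot2r$.
Since $8/(4+C^2)<1$, this lower bound also holds within the sets.
Hence $c_2(X)^2\le1.56\,(4+C^2)\le15.967<3.996^2$.

\section{Passing to finite subsets}\label{app:finite}

We recall the standard argument; see also \cite[Lemma~2.9]{MM16} and \cite[Appendix~C]{CMMV26}.
Every nonempty finite $S\subseteq X$ is covered by the sets $S\cap U_i$, which satisfy the same hypotheses in $S$ as the $U_i$ do in $X$.
An empty set in this cover can be replaced by a copy of a nonempty one.
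So the finite case of either theorem gives a bound $D$ on the distortion of all finite subsets of $X$.

The space $X$ is a finite union of separable sets, so it has a dense sequence $x_0,x_1,\dots$.
For each $n$, choose a noncontracting $D$-Lipschitz map $h_n:\{x_0,\dots,x_n\}\to\ell_2$ with $h_n(x_0)=0$.
For fixed $a$ and $b$, the inner products $\langle h_n(x_a),h_n(x_b)\rangle$ are bounded, so along a diagonal subsequence they all converge.
The limit is a positive semidefinite kernel, and hence the Gram matrix of vectors $h(x_a)\in\ell_2$.
The map $h$ is noncontracting and $D$-Lipschitz, and so is its continuous extension to $X$.
Thus $c_2(X)\le D$.

\end{document}
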